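\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Counting statistics of interacting bosons in a ring trap:\\ the optimal cutoff and the error of the classical fields approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical fields approximation is compared with the exact canonical ensemble of $N$ interacting bosons in a ring trap. We treat contact and dipolar interactions of either sign, at temperatures $T\sim N$ and couplings $g\sim1/N$. We prove that, after an explicit shift of the norm of the field, the occupation numbers of the low modes are distributed as the integer parts of the classical intensities, with a total error $O(N^{-3/2})$. The shift does not depend on the interaction, and any cutoff of thermal order or higher may be used. We reach the same accuracy for the correlation function and for local density fluctuations. Without the shift, the cutoff $n_{max}^2=Ck_BT$ gives the distribution of the condensate population with an error of exact order $N^{-1/2}$, unless $C=4/[\pi\zeta(1/2)^2]\approx0.597$. For this value the error is $O(1/N)$ at every coupling.
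\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The statistics of the number of atoms in a Bose-Einstein condensate is an old problem. For the ideal gas it depends on the ensemble and is well understood~\cite{Ziff,Politzer,Navez}. Its measurement~\cite{Kristensen} has drawn attention to interacting gases, whose theory is reviewed in~\cite{review}. Near the temperature of the largest fluctuations the Bogoliubov approximation is not adequate, and results come mostly from numerical sampling~\cite{Carusotto,FSS}.

One widely used method is the classical fields approximation~\cite{Brewczyk}. It contains a momentum cutoff, which is usually calibrated on the ideal gas~\cite{Witkowska} and then kept for the interacting one. Kruk, {\L}ebek and Rz\k{a}\.zewski~\cite{KLR} applied this strategy to a ring with contact and dipolar interactions. From the distribution of the condensate population they fitted $n_{max}^2=0.58\,k_BT$. They used a second cutoff for the coherence length and a third, coupling-dependent one for the attractive gas. The error of such calculations for the interacting gas was not determined.

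Several parts of the answer have been anticipated. For the ideal gas in the grand canonical ensemble and the thermodynamic limit, Pietraszewicz and Deuar~\cite{PD15,PD18} found that the cutoffs matched to several observables approach a common value. In the present notation it is $C=4/[\pi\zeta(1/2)^2]$. Correcting a classical density by the difference of the Bose and Rayleigh-Jeans distributions is an established recipe~\cite{Prokofev}. Bastianello, Arzamasovs and Gangardt~\cite{BAG} derived quantum corrections for the repulsive grand canonical gas from a formal expansion in nonzero Matsubara modes, without bounds on the remainder.

Rigorous work has established the classical limit itself. The grand canonical case is due to Lewin, Nam and Rougerie~\cite{LNR} and to Fr\"ohlich, Knowles, Schlein and Sohinger~\cite{FKSS17,FKSS19}. Attractive gases with a smooth truncation of the particle number were treated in~\cite{RS,LNZ}. Higher corrections are known on finite lattices~\cite{AFP}. Closest to our setting is the theorem of Dinh and Rougerie~\cite{DR} on the canonical ensemble in anharmonic and hard-wall traps. It gives convergence of reduced density matrices without a rate, and it excludes contact attraction. Convergence alone cannot select a cutoff, since every value of $C$ leads to the same limit.

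In this paper we go two orders beyond that limit, at strictly fixed $N$ and for either sign of the interaction. We show that the corrections of order $N^{-1/2}$ and $N^{-1}$ to the full counting statistics of the low modes are removed by one shift of the norm and one rounding rule. As a consequence we identify the unique optimal cutoff constant of the interacting gas. To our knowledge, neither statement has been proved before. From~\cite{BAG} we borrow the separation of the zero Matsubara frequency, and from~\cite{FKSS19,RS} the use of a complex chemical potential in a convergent perturbation series.

The model is defined in Sec.~\ref{model} and the main result is stated in Sec.~\ref{cutoff}. In Sec.~\ref{gas} we apply it to the observables studied in~\cite{KLR}, and Sec.~\ref{summary} is a summary. The proofs are given in the Appendices.

\section{The model}\label{model}

We measure length in units of the circumference $L$ and energy in units of $2\pi^2\hbar^2/(m_{at}L^2)$, where $m_{at}$ is the atomic mass. We put $k_B=1$ and $\beta=1/T$. The plane waves $e^{2\pi ikx}$ are labeled by integers $k$, and
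\begin{equation}\label{eq:H}
\hat H=\sum_kk^2\hat N_k+\frac g2\sum_{k_1+k_2=k_3+k_4}w(k_1-k_3)\,\hat a^\dagger_{k_1}\hat a^\dagger_{k_2}\hat a_{k_3}\hat a_{k_4},\qquad \hat N_k=\hat a_k^\dagger\hat a_k .
\end{equation}
We assume only that $w$ is real and even and that $w(k)=\mathrm{const}+O(k^{-2})$. For contact interactions $w=1$. The quasi-1D dipolar potential~\cite{Deuretzbacher} used in~\cite{KLR} can be written as $(g/2l_\perp)\int_0^\infty s^2e^{-s^2/2-s|x|/l_\perp}\mathrm ds$. After periodization it gives
\begin{equation}
w(k)=\int_0^\infty\frac{s^3e^{-s^2/2}\,\mathrm ds}{s^2+(2\pi kl_\perp)^2}=O(k^{-2}).
\end{equation}
Both potentials are therefore covered, as is any combination of them.

The quantum gas is in the state proportional to $e^{-\beta\hat H}$ on the space of exactly $N$ bosons. In the classical fields approximation the operators $\hat a_k$ become complex numbers $\alpha_k$ for $|k|\le n\equiv n_{max}$, and the other modes are dropped. The field $\psi(x)=\sum_{|k|\le n}\alpha_ke^{2\pi ikx}$ is sampled with the weight
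\begin{equation}\label{eq:weight}
e^{-\beta H(\alpha)}\,\delta\Big(N'-\sum_{|k|\le n}|\alpha_k|^2\Big).
\end{equation}
The usual choice of the norm is $N'=N$. We leave it free for the moment.

We consider large $N$ in the regime
\begin{equation}\label{eq:regime}
c^{-1}\le N/T\le c,\qquad |g|T\le c,\qquad n\ge c^{-1}\sqrt T,
\end{equation}
where $c$ is an arbitrary fixed constant. The condensate population and its fluctuations are then both of order $N$. The interaction energy per particle is comparable to the lowest excitation energy and need not be small. In particular, the regime includes the bright solitons that appear for $gN<-1/2$ in the contact case. Our error bounds are uniform in~\eqref{eq:regime}. They depend only on $c$, on $w$ and on the set of modes being counted.

\section{The cutoff}\label{cutoff}

Fix a finite set $S$ of modes. Let $P(\mathbf j)$ be the exact probability that $\hat N_k=j_k$ for all $k\in S$. Let $P_{cl}(\mathbf j)$ be the probability under~\eqref{eq:weight} that $j_k\le|\alpha_k|^2<j_k+1$ for all $k\in S$. We denote by $\hat N_I$ the number of atoms in an arc $I$ of the ring, and we put
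\begin{equation}
h(t)=\frac1{e^t-1}-\frac1t,\qquad h(0)=-\frac12 .
\end{equation}

\begin{theorem}\label{thm1}
In the regime~\eqref{eq:regime}, choose the norm of the classical field as
\begin{equation}\label{eq:norm}
N'=N+|\zeta(\tfrac12)|\sqrt{\pi T}-\frac{2T}{n+\frac12}.
\end{equation}
Then
\begin{gather}
\sum_{\mathbf j}\big|P(\mathbf j)-P_{cl}(\mathbf j)\big|=O(N^{-3/2}),\label{eq:TV}\\
\sum_k\big|\langle\hat N_k\rangle-\bar N_k\big|=O(N^{-1/2}),\qquad
\bar N_k=\begin{cases}\langle|\alpha_k|^2\rangle+h(\beta k^2),&|k|\le n,\\ (e^{\beta k^2}-1)^{-1},&|k|>n,\end{cases}\label{eq:occ}\\
\Var\hat N_I=\Var\int_I|\psi(x)|^2\mathrm dx+O(N^{1/2}).\label{eq:local}
\end{gather}
\end{theorem}

The natural scales of these three quantities are $1$, $N$ and $N^2$, so the relative error is $O(N^{-3/2})$ in each case. The exponent in~\eqref{eq:TV} cannot be improved under the stated assumptions (Appendix~\ref{appD}).

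The rule~\eqref{eq:norm} has a simple meaning. Compared with a classical field that has no cutoff, Bose statistics removes $|\zeta(\frac12)|\sqrt{\pi T}$ atoms from the modes with $|k|\sim\sqrt T$. A cutoff removes $2T/(n+\frac12)$ atoms. To the accuracy considered, the low modes feel only the number of atoms left for them. The Hartree and exchange fields of the missing atoms act as a change of the chemical potential, which has no effect in the canonical ensemble. This is why $g$ and $w$ do not appear in~\eqref{eq:norm}.

\section{The repulsive and the attractive gas}\label{gas}

\subsection{Population of the condensate and its fluctuations}

As in~\cite{KLR}, the condensate is the mode $k=0$. For $S=\{0\}$, Eq.~\eqref{eq:TV} gives the whole distribution of its population, including the probabilities of individual integers. With the norm~\eqref{eq:norm} we also have
\begin{equation}\label{eq:moments}
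\langle\hat N_0\rangle=\langle|\alpha_0|^2\rangle-\tfrac12+O(N^{-1/2}),\qquad \Var\hat N_0=\Var|\alpha_0|^2+O(N^{1/2}).
\end{equation}
The half quantum is familiar from the Wigner representation. We now turn to the standard form of the method, in which the norm is not shifted.

\begin{theorem}\label{thm2}
Let $S=\{0\}$, $N'=N$ and $n=\sqrt{CT}+O(1)$ with $C>0$. Let $N\to\infty$ with $N/T$ and $gT$ fixed. Then
\begin{equation}\label{eq:sharp}
\sum_j|P(j)-P_{cl}(j)|=\frac{2\Theta}{\sqrt T}\,\Big|\frac1{\sqrt C}-\frac1{\sqrt{C_*}}\Big|+O(N^{-1}),\qquad C_*=\frac4{\pi\zeta(\frac12)^2}=0.5970\ldots
\end{equation}
The coefficient $\Theta$ does not depend on $C$. It is strictly positive for every value of $N/T$ and $gT$.
\end{theorem}

Thus $C_*$ is the only constant for which the error is smaller than order $N^{-1/2}$, whatever the strength, sign and range of the interaction. The fitted value $0.58$ lies within three percent of it. The shift~\eqref{eq:norm} vanishes at $n=\sqrt{C_*T}-\frac12$. For $\beta=0.03625$, the example displayed in~\cite{KLR}, this equals $3.56$ and rounds to the value $n=4$ found there.

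\subsection{Coherence length}

The correlation function is $g_1(x)=N^{-1}\sum_k\langle\hat N_k\rangle e^{2\pi ikx}$. By~\eqref{eq:occ},
\begin{equation}\label{eq:g1}
g_1(x)=\frac1N\sum_k\bar N_ke^{2\pi ikx}+O(N^{-3/2})
\end{equation}
uniformly in $x$. For the uncorrected method, with $N'=N$ and $n=\sqrt{C_*T}+O(1)$, we prove in Appendix~\ref{appE} that
\begin{equation}\label{eq:g1plain}
g_1(x)=\frac1N\sum_{|k|\le n}\langle|\alpha_k|^2\rangle e^{2\pi ikx}+O\Big(\frac1{N|\sin\pi x|}\Big).
\end{equation}
The coherence length is the distance at which $g_1$ falls to $1/2$. It inherits these errors whenever that distance and the slope at the crossing stay away from zero. For large $N$, one cutoff therefore serves for both the condensate and the coherence length.

\subsection{Local density fluctuations}

Equation~\eqref{eq:local} applies to bins fixed on the ring. Its error is smaller than the shot noise $N|I|$, so it shows that no shot-noise term should be added to the classical variance. That term is canceled by an exchange contribution (Appendix~\ref{appE}).

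For the attractive gas, a number $n(g)$ of additional pairs of modes was introduced in~\cite{KLR}, and its validity at high temperature was left open. In the regime~\eqref{eq:regime} no such modification is needed. A bounded number of additional modes changes~\eqref{eq:sharp} only by $O(1/N)$, and the shift~\eqref{eq:norm} compensates for even that.

\section{Summary}\label{summary}

We have bounded the error of the classical fields approximation for interacting bosons on a ring at fixed particle number. The error in the condensate distribution is of order $N^{-1/2}$ for a generic cutoff constant and $O(N^{-1})$ for $C=C_*$. With the norm~\eqref{eq:norm} it is $O(N^{-3/2})$ for any cutoff allowed by~\eqref{eq:regime}. Existing Monte Carlo algorithms can use the last prescription at no additional cost.

The results are asymptotic. We have not computed the constants in the error terms, and we make no numerical claim for $N=100$. The microcanonical ensemble, the limit $|g|N\to\infty$ and bins that follow the center of mass of a soliton are not covered.

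\appendix

\section{Partition functions}\label{appA}

The letter $B$ denotes constants that may change from line to line, and $\lesssim$ means inequality up to such a constant. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to functions of $k$.

\subsection*{A common asymptotic formula}

Let $\phi_k$ stand for $\sqrt\beta\,\hat a_k$ or $\sqrt\beta\,\alpha_k$, and $\bar\phi_k$ for its conjugate. We consider the weight $e^{-K-W}$ with
\begin{equation}
K=\sum_kk^2\bar\phi_k\phi_k,\qquad
W=\sum_kf(k)\bar\phi_k\phi_k+\frac12\sum_{k_1+k_2=k_3+k_4}u(k_1-k_3)\bar\phi_{k_1}\bar\phi_{k_2}\phi_{k_3}\phi_{k_4}.
\end{equation}
Here $u(k)=a+v(k)$ with $v$ even, and $|a|$, $(1+k^2)|v(k)|$ and $|f(k)|$ are at most $B$. Complex values are allowed. The physical case is $f=0$, $u=gTw$.

We label the quantum gas by $X=Q$ and the classical field by $X=n$, and we omit the label when a statement holds for both. Define
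\begin{equation}
\begin{aligned}
m_Q&=\beta N,&\eta_Q&=\sqrt\beta,&d_Q(k)&=\beta h(\beta k^2),\\
m_n&=\beta N',&\eta_n&=1/n,&d_n(k)&=-k^{-2}\,\mathbf 1_{|k|>n},
\end{aligned}
\qquad\Delta=-\sum_kd(k),\qquad M=m+\Delta .
\end{equation}
With $\rho(k)=\min(1,\eta^2k^2)$ we have
\begin{equation}\label{eq:dbounds}
\|d\|_1\lesssim\eta,\qquad\|d\|_\infty\lesssim\eta^2,\qquad|d(k)-d(0)|\lesssim\eta^2\rho(k).
\end{equation}
All derivatives of $q\mapsto h(q^2)$ are integrable, and $\int_0^\infty t^{-1/2}h(t)\,\mathrm dt=\sqrt\pi\,\zeta(\frac12)$~\cite{Titchmarsh}. Poisson summation for $X=Q$ and the midpoint rule for $X=n$ give
\begin{equation}\label{eq:Delta}
\Delta_Q=|\zeta(\tfrac12)|\sqrt{\pi\beta}+O(\beta^2),\qquad\Delta_n=\frac2{n+\frac12}+O(n^{-3}).
\end{equation}

Next put
\begin{equation}
\Sigma(k)=\sum_q[u(0)+u(k-q)]d(q),\qquad\Sigma_0=-[u(0)+a]\Delta+d(0)\sum_qv(q).
\end{equation}
Their difference is $\sum_qv(q)[d(k-q)-d(0)]$. Since $\rho(k-q)\le2\rho(k)+2\rho(q)$ and $\sum_q\rho(q)/(1+q^2)\lesssim\eta$,
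\begin{equation}\label{eq:Sigma}
|\Sigma(k)-\Sigma_0|\lesssim\eta^3+\eta^2\rho(k).
\end{equation}
We shall extract the constant
\begin{equation}\label{eq:E}
E=\Sigma_0M+\sum_k\big[f(k)+\tfrac12\Sigma(k)\big]d(k),
\end{equation}
which is $O(\eta)$ and linear in $(a,v,f)$.

Let $\Pi_{\mathbf j}$ project on $\hat N_k=j_k$ for $k\in S$. The constrained partition functions are
\begin{align}
Z_{Q,S}(\mathbf y)&=\beta^{-|S|}\prod_{k\ne0}(1-e^{-\beta k^2})\;\Tr_N\big[\Pi_{\mathbf j}e^{-K-W}\big],\qquad y_k=\beta(j_k+\tfrac12),\\
Z_{n,S}(\mathbf y)&=\prod_{0<|k|\le n}k^2\int\prod_{|k|\le n}\frac{\mathrm d^2\phi_k}\pi\,e^{-K-W}\,\delta\Big(m_n-\sum_k|\phi_k|^2\Big)\prod_{k\in S}\delta(y_k-|\phi_k|^2).
\end{align}
The empty set $S=\emptyset$ is allowed.

\begin{proposition}
There is a function $F_S(M,\mathbf y)$, the same for $X=Q$ and $X=n$, such that for small $\eta_X$
\begin{equation}\label{eq:master}
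e^{E_X}Z_{X,S}(\mathbf y)=F_S(M_X,\mathbf y)+O(\eta_X^3).
\end{equation}
It is smooth in $(M,\mathbf y)$ and analytic in $(a,v,f)$. The error, and each derivative of $F_S$ in $(M,\mathbf y)$, is bounded uniformly for bounded $m$, bounded $y_k\ge0$ and $(a,v,f)$ as above. For real $u$ and $f$, the function $F_\emptyset(M)$ has a uniform positive lower bound on compact subsets of $M>0$.
\end{proposition}

The proof occupies the rest of this appendix and the next two.

\subsection*{The perturbation series}

Define
\begin{equation}
\widetilde W=W-\Sigma_0\sum_k\bar\phi_k\phi_k-(E-\Sigma_0m).
\end{equation}
The last bracket does not depend on $m$. At fixed norm $\widetilde W=W-E$, so $e^EZ$ is the partition function of $\widetilde W$. We expand it in powers of $\widetilde W$. Classically this is the exponential series of a function bounded on a sphere. In the quantum case it is the Dyson series with times $\tau_i\in[0,1]$. It converges in trace norm, because $(1+K)^{-3/8}\widetilde W(1+K)^{-3/8}$ is bounded at fixed $N$.

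In the term of order $p$ we impose the norm by an integral over
\begin{equation}
z=\kappa+i\xi,\qquad\kappa=\max(p,1).
\end{equation}
Classically this is $\int\frac{\mathrm d\xi}{2\pi}e^{z(m-\sum|\phi_k|^2)}$ over all real $\xi$. In the quantum case it is $\beta\int\frac{\mathrm d\xi}{2\pi}e^{\beta z(N-\hat N)}$ over $|\xi|\le\pi/\beta$. We use the quantum representation only for $p\le\beta^{-1/2}$ and bound the higher orders separately. As $\widetilde W$ conserves $\hat N$, its time dependence may be generated by $K+\beta z\hat N$. The modes outside $S$ then obey Wick's theorem.

The modes in $S$ can be brought to the same form. For a classical mode of intensity $y$ and uniform phase, $\langle|\phi|^{2r}\rangle=y^r$, while a Gaussian of variance $b$ gives $r!\,b^r$. We may therefore use Wick's rule and afterwards replace $b^r$ by $y^r/r!$. For a quantum mode, $\langle j|\hat a^{\dagger r}\hat a^r|j\rangle=r!\binom jr$, while a thermal state of mean occupation $\nu$ gives $r!\,\nu^r$. By normal ordering, we may use the thermal Wick rule and afterwards replace $\nu^r$ by $\binom jr$. Set $b=1/x$ and $\beta\nu=1/x-\beta/2$. Both replacements are then performed by the integral
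\begin{equation}\label{eq:L}
\oint_{|x|=\kappa}\frac{\mathrm dx}{2\pi ix}\,L_X(x,y)\,(\cdots),\qquad L_n=e^{xy},\qquad L_Q=\frac{(1+\beta x/2)^j}{(1-\beta x/2)^{j+1}}.
\end{equation}
Indeed, the substitution $t=1/\nu$ turns the quantum integral of $\nu^r$ into $\oint\frac{\mathrm dt}{2\pi it}\,t^{-r}(1+t)^j=\binom jr$.

The term of order $p$ in $e^{E_X}Z_{X,S}$ is thus
\begin{equation}\label{eq:series}
\int\frac{\mathrm d\xi}{2\pi}\,e^{mz}\,\Xi_X(z)\prod_{k\in S}\bigg[\oint\frac{\mathrm dx_k}{2\pi ix_k}\,e^{-(k^2+z)y_k}L_X(x_k,y_k)\bigg]A_p^X(z,\mathbf x).
\end{equation}
With $t_k=\beta(k^2+z)$, the free factors are
\begin{equation}
\Xi_n=\frac1z\prod_{0<|k|\le n}\frac{k^2}{k^2+z}\prod_{k\in S}(k^2+z),\qquad
\Xi_Q=\frac\beta{1-e^{-\beta z}}\prod_{k\ne0}\frac{1-e^{-\beta k^2}}{1-e^{-t_k}}\prod_{k\in S}\frac{2\sinh(t_k/2)}\beta .
\end{equation}
The amplitude $A_p^X$ is $(-1)^p/p!$ times the sum of all Wick pairings of $p$ vertices $\widetilde W$, integrated over their times.

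We also introduce a reference model $X=\infty$. It is the classical expression with all modes kept and $d=0$, and its propagator is
\begin{equation}
G_\infty(k)=(k^2+z)^{-1}\quad(k\notin S),\qquad G_\infty(k)=1/x_k\quad(k\in S).
\end{equation}
The propagator with a cutoff is $G_n=G_\infty\mathbf 1_{|k|\le n}$. In both classical models a contraction within one vertex has the value $\gamma_X=G_X$. In the quantum gas it has the value
\begin{equation}
\gamma_Q(k)=\frac\beta{e^{t_k}-1}\quad(k\notin S),\qquad\gamma_Q(k)=\frac1{x_k}-\frac\beta2\quad(k\in S).
\end{equation}
A quantum line created at time $\tau'$ and annihilated at another vertex at time $\tau$ carries
\begin{equation}
G_Q(k;\tau,\tau')=e^{-t_k(\tau-\tau')}\big[\gamma_Q(k)+\beta\,\mathbf 1_{\tau>\tau'}\big].
\end{equation}
We define $F_S(M,\mathbf y)$ as the sum over $p$ of~\eqref{eq:series} with $X=\infty$ and $m=M$.

\section{Bounds on the graphs}\label{appB}

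\begin{lemma}
Let $p\ge1$, $\re z=|x_k|=\kappa=p$. For $X=Q$ assume also $p\le\beta^{-1/2}$ and $|\im z|\le\pi/\beta$. Then
\begin{equation}\label{eq:lemma}
|A_p^X|,\ |A_p^\infty|\le B^pp^{-p/4},\qquad|A_p^X-A_p^\infty|\le B^pp^{-p/4}\,\eta^3|z|^6 .
\end{equation}
\end{lemma}

We shall use the function $h_s(t)=e^{-st}/(1-e^{-t})-1/t$, where $0<s\le1$ and $h_1=h$. In the half-strip $\re t\ge0$, $|\im t|\le\pi$ it is analytic and satisfies
\begin{equation}\label{eq:hs}
|h_s(t)|\lesssim e^{-s\re t}+\frac1{1+\re t},\qquad|h'(t)|\lesssim\frac1{(1+\re t)^2},\qquad\int_0^1h_s(t)\,\mathrm ds=0 .
\end{equation}

\subsection*{Vertices}

We first carry out all contractions within single vertices. Each $\widetilde W$ becomes the sum of the original quartic vertex, a quadratic vertex $\sigma(k)$ and a constant $\sigma_\circ$, where
\begin{align}
\sigma(k)&=f(k)-\Sigma_0+\sum_q[u(0)+u(k-q)]\gamma(q),\\
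\sigma_\circ&=\sum_k[f(k)-\Sigma_0]\gamma(k)+\frac12\sum_{k,q}[u(0)+u(k-q)]\gamma(k)\gamma(q)-(E-\Sigma_0m).
\end{align}
Every remaining line joins two different vertices. Since $\|\gamma\|_1\lesssim1$, all vertices are bounded by a constant.

Write $\gamma_X=G_\infty+d+r$. We claim that $\|r\|_1\lesssim\eta^3|z|$. For $X=n$, the remainder vanishes for $|k|\le n$ and obeys $|r(k)|\le|z|/k^4$ for $|k|>n$. For $X=Q$ and $k\notin S$ it equals $\beta[h(t_k)-h(\beta k^2)]$, and the claim follows from~\eqref{eq:hs}. For $X=Q$ and $k\in S$ it is $O(\beta^2)$.

If $r$ is omitted, the definition~\eqref{eq:E} gives exactly
\[
\sigma^X(k)-\sigma^\infty(k)=\Sigma(k)-\Sigma_0,\qquad\sigma^X_\circ-\sigma_\circ^\infty=\sum_k[\Sigma(k)-\Sigma_0]G_\infty(k).
\]
We restore $r$ and use~\eqref{eq:Sigma} together with $\|\rho\,G_\infty\|_1\lesssim\eta$. This yields
\begin{equation}\label{eq:vertices}
|\sigma^X(k)-\sigma^\infty(k)|\lesssim\eta^3|z|+\eta^2\rho(k),\qquad|\sigma_\circ^X-\sigma_\circ^\infty|\lesssim\eta^3|z| .
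\end{equation}

\subsection*{Lines}

For the classical lines,
\begin{equation}\label{eq:crude1}
|G_n|\le|G_\infty|,\qquad\|G_\infty\|_\infty\le\kappa^{-1},\qquad\|G_\infty\|_1\lesssim\kappa^{-1/2}.
\end{equation}
For a quantum line write $G_Q=G_\infty+D$, and let $s\in(0,1)$ be $\tau-\tau'$ modulo one. Then
\begin{equation}
D(k)=\beta h_s(t_k)\quad(k\notin S),\qquad D(k)=e^{-t_k(\tau-\tau')}\Big[\frac1{x_k}+\frac\beta2\operatorname{sgn}(\tau-\tau')\Big]-\frac1{x_k}\quad(k\in S).
\end{equation}
The modes outside $S$ contribute $O(\beta)$ to $\|D\|_\infty$ and $O(\sqrt{\beta/s})$ to $\|D\|_1$, by~\eqref{eq:hs}. For $k\in S$ we have $|t_k|\lesssim1$ and $|t_k|\lesssim\beta|z|$, and $|D(k)|\lesssim\beta+|t_k|/\kappa$. As $\beta\le\kappa^{-2}$, it follows that
\begin{equation}\label{eq:crude2}
\|D\|_\infty\lesssim\kappa^{-1},\qquad\|D\|_1\lesssim\kappa^{-1/2}\omega(s),\qquad\omega(s)=1+(\kappa s)^{-1/2}.
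\end{equation}
The same estimates and $\kappa\le|z|$ also give the finer bounds
\begin{equation}\label{eq:fine}
\|D\|_\infty\lesssim\eta^2|z|^2\cdot\kappa^{-1},\qquad\|D\|_1\lesssim\eta|z|^2\cdot\kappa^{-1/2}\omega(s).
\end{equation}

Finally, let $\bar D$ be the average of $D$ over $\tau$ and $\tau'$. It vanishes for $k\notin S$, by~\eqref{eq:hs}. For $k\in S$ the terms of first order in $t_k$ or $\beta$ are odd under $\tau\leftrightarrow\tau'$. Hence
\begin{equation}\label{eq:average}
\|\bar D\|_1\lesssim\eta^4|z|^2 .
\end{equation}

\subsection*{The first bound}

Consider a graph with $p_4$ quartic and $p_2$ quadratic vertices, and let $\chi$ be the number of connected components that they form. Each component has at least two vertices, so $\chi\le(p_4+p_2)/2$.

Choose a spanning forest. Momentum conservation determines the momenta of its $p_4+p_2-\chi$ lines from those of the other $p_4+\chi$ lines. We may thus bound the momentum sum by taking $\|\cdot\|_\infty$ for the lines of the forest and $\|\cdot\|_1$ for the others. By~\eqref{eq:crude1} and~\eqref{eq:crude2}, the result is at most
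\begin{equation}\label{eq:graph}
B^p\,\kappa^{-3p_4/2-p_2+\chi/2}\prod\omega(s).
\end{equation}
The product runs over the $D$ lines outside the forest, and it is absent in the classical models.

To integrate this product we let the forest depend on the order of the times. Take a component with $q$ vertices. Their times divide $[0,1]$ into successive gaps $\theta_0,\dots,\theta_q$. Orient each line from creation to annihilation. Every vertex has equally many incoming and outgoing lines, so the component is strongly connected. It therefore has a spanning tree directed away from its earliest vertex.

Every other vertex then has at most one incoming line outside the tree. The length $s$ of that line is at least the gap preceding the vertex. The earliest vertex has at most two incoming lines, and their lengths are at least $\theta_0+\theta_q$. Consequently $\prod\omega(s)\le\prod_{i=0}^q\omega(\theta_i)$ for this component. Since $q\le\kappa$, we have $\omega(\theta)\le2(q\theta)^{-1/2}e^{q\theta}$. Dirichlet's integral, summed over the $q!$ orderings, gives
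\begin{equation}
q!\int_{\sum\theta_i=1}\prod_{i=0}^q\omega(\theta_i)\le q!\,\frac{2^{q+1}e^q\,\pi^{(q+1)/2}}{q^{(q+1)/2}\,\Gamma(\frac{q+1}2)}\le B^q .
\end{equation}
The time integrals thus cost a factor $B^p$.

There are $3^p$ choices of vertex types and at most $4^p$ ways to split the lines into $G_\infty$ and $D$. The number of pairings is at most $(2p_4+p_2)!\le4^pp^{2p_4+p_2}$. With $1/p!\le e^pp^{-p}$ and $\kappa=p$, the total power of $p$ is
\begin{equation}
-p+(2p_4+p_2)-\tfrac32p_4-p_2+\tfrac12\chi\le-p+\tfrac34p_4+\tfrac14p_2\le-\tfrac14p .
\end{equation}
This proves the first bound in~\eqref{eq:lemma}.

\subsection*{The second bound}

We first replace the lines of model $X$ by $G_\infty$, and then the vertices. It suffices to show that each resulting difference gains a factor $\eta^3|z|^6$ over the estimate just made. Powers of $p$ are absorbed in $B^p$.

For $X=Q$ we distinguish the number of $D$ lines.
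\begin{itemize}
\item \emph{One line.} All other factors are independent of time, so $D$ is replaced by $\bar D$. By~\eqref{eq:average} the gain is $\eta^4|z|^2\kappa$.
\item \emph{Two lines.} Choose a fixed spanning forest that contains one of them. This is possible because no line joins a vertex to itself. By~\eqref{eq:fine} the gain is at least $\eta^2|z|^2\cdot\eta|z|^2$. At most one factor $\omega(s)$ occurs, and its integral is bounded.
\item \emph{Three or more lines.} Use the time-dependent forest described above, and apply~\eqref{eq:fine} to three of the lines. The gain is at least $(\eta|z|^2)^3$.
\end{itemize}

For $X=n$, replacing $G_n$ by $G_\infty$ adds the configurations in which some line has $|k|>n$. By momentum conservation at one of its ends, a second line has $|k|>n/3$. There are at most $(2p)^2$ such pairs of lines. For each pair we choose a forest containing the first line. The restriction of $G_\infty$ to $|k|>n/3$ has norms $\|\cdot\|_\infty\lesssim\eta^2$ and $\|\cdot\|_1\lesssim\eta$. The gain is therefore $\eta^3\kappa^2$.

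All lines are now $G_\infty$, and we replace the vertices one at a time using~\eqref{eq:vertices}. The terms $\eta^3|z|$ have the required size. In a term $\eta^2\rho(k)$ we attach $\rho$ to an adjacent line. Both norms of $\rho\,G_\infty$ are $O(\eta)$, so the gain is $\eta^3\kappa$. This proves the Lemma.

\section{Summation of the series}\label{appC}

\subsection*{Free factors}

Each ratio in the products over $k\ne0$ in $\Xi_X$ has modulus at most one, and each fixed ratio is $O(1/|z|)$. The prefactor is $O(1/|z|)$, and each factor belonging to $S$ is $O(|z|)$. Hence, for every fixed $R$ and small $\eta$,
\begin{equation}\label{eq:decay}
|\Xi_X(z)|,\ |\Xi_\infty(z)|\lesssim|z|^{-R}.
\end{equation}
Together with the Lemma, this shows that the series for $F_S$ converges absolutely and uniformly. Here we use $|e^{Mz}|\le B^\kappa$ and $|e^{(x_k-k^2-z)y_k}|\le1$. Derivatives in $M$ and $\mathbf y$ only produce factors $O(|z|)$, and $A_p^\infty$ is a polynomial in $(a,v,f)$. The stated regularity of $F_S$ follows.

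For $S=\emptyset$, the ratio $\Xi_X/\Xi_\infty$ equals one at $z=0$. Its logarithmic derivative is $-\beta\sum_kh(t_k)$ for $X=Q$, and $\sum_{|k|>n}(k^2+z)^{-1}$ for $X=n$. Both equal $\Delta+O(\eta^3|z|)$. For $X=Q$, each mode of $S$ adds a factor $1+O(\beta^2|z|^2)$. Therefore
\begin{equation}\label{eq:free}
\Xi_X(z)=e^{\Delta z}\,\Xi_\infty(z)\big[1+O(\eta^3|z|^2)\big]\qquad\text{for }|z|\le1/\eta .
\end{equation}
For $|z|>1/\eta$ we use~\eqref{eq:decay} with $R+3$ in place of $R$. Setting $\Xi_Q=0$ for $|\xi|>\pi/\beta$, we obtain on the whole line
\begin{equation}\label{eq:free2}
|\Xi_X-e^{\Delta z}\Xi_\infty|\le B^\kappa\eta^3|z|^{-R}.
\end{equation}

For $y=\beta(j+\frac12)$ bounded and $|x|=\kappa\le\beta^{-1/2}$, we also have
\begin{equation}\label{eq:LQ}
L_Q=\Big(1-\frac{\beta^2x^2}4\Big)^{-1/2}\exp\Big(\frac{2y}\beta\operatorname{artanh}\frac{\beta x}2\Big)=e^{xy}\big[1+O(\beta^2\kappa^3)\big].
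\end{equation}
In~\eqref{eq:series} we now replace $A_p^X$, $L_X$ and $\Xi_X$ in turn, using~\eqref{eq:lemma}, \eqref{eq:LQ} and~\eqref{eq:free2} with $R=8$. The factor $e^{\Delta z}$ turns $m$ into $M$. The term of order $p$ differs from the corresponding term of $F_S(M,\mathbf y)$ by at most $\eta^3B^\kappa\kappa^{-p/4}$. This is summable in $p$, which proves~\eqref{eq:master} for $X=n$.

\subsection*{High orders in the quantum gas}

It remains to bound the quantum terms with $p>\beta^{-1/2}$. On the $N$-particle space, $\widetilde W$ is the sum of $a\beta^2\sum_{i<j}\delta(x_i-x_j)$ and an operator of norm $O(1)$. Let $\hat k$ be the one-particle operator with eigenvalues $k$. The Cauchy-Schwarz inequality for Fourier series gives $\delta(x-x')\le\epsilon\hat k^2+B/\epsilon$ for $0<\epsilon\le1$. Taking $\epsilon$ to be a small multiple of $1/|\mu|$, we find
\begin{equation}
\re(\mu\widetilde W)\ge-\tfrac12K-B|\mu|^2\qquad\text{for complex }\mu\text{ with }|\mu|\ge1 .
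\end{equation}
For any matrix $Y$, the trace norm of $e^Y$ is at most $\Tr e^{(Y+Y^\dagger)/2}$~\cite{Bhatia}. We apply this with finitely many modes and remove the truncation by convergence of sectorial forms~\cite{Kato}. The trace norm of $e^{-K-\mu\widetilde W}$ is then at most
\begin{equation}
e^{B|\mu|^2}\Tr_Ne^{-K/2}\le e^{B|\mu|^2}\prod_{k\ne0}\big(1-e^{-\beta k^2/2}\big)^{-1}\le e^{B|\mu|^2+B/\sqrt\beta}.
\end{equation}
Cauchy's estimate on the circle $|\mu|=\sqrt p$ bounds the Dyson term of order $p>\beta^{-1/2}$ by $B^pp^{-p/2}$. The sum of these terms is smaller than any power of $\beta$, even after multiplication by $\beta^{-|S|}$. The same is true of the corresponding tail of $F_S$. This proves~\eqref{eq:master} for $X=Q$.

\subsection*{Positivity}

A superscript $0$ will denote the case $W=0$. For $S=\emptyset$ we have $\Xi_\infty=\pi^2/\sinh^2(\pi\sqrt z)=4\pi^2\sum_{l\ge1}le^{-2\pi l\sqrt z}$. Inversion gives
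\begin{equation}\label{eq:ideal}
F^0_\emptyset(M)=\frac{4\pi^{5/2}}{M^{3/2}}\sum_{l\ge1}l^2e^{-\pi^2l^2/M},\qquad F^0_{\{0\}}(M,y)=(F^0_\emptyset)'(M-y).
\end{equation}
Let $u$ and $f$ be real. The average of the classical $W$ over the phases of all modes is at most $B(m+m^2)$ in modulus. Jensen's inequality gives $Z_{n,S}\ge e^{-B}Z^0_{n,S}$. Letting $n\to\infty$ in~\eqref{eq:master}, we obtain
\begin{equation}\label{eq:Jensen}
F_S\ge e^{-B}F_S^0 .
\end{equation}
With~\eqref{eq:ideal}, this completes the proof of the Proposition.

\section{Distribution of occupation numbers}\label{appD}

Put $p_M(\mathbf y)=F_S(M,\mathbf y)/F_\emptyset(M)$. The constant $E$ does not depend on $S$ and cancels in the ratio $Z_{X,S}/Z_{X,\emptyset}$. In the regime~\eqref{eq:regime} we have $\eta_n\lesssim\sqrt\beta$. The Proposition gives, at $y_k=\beta(j_k+\frac12)$,
\begin{equation}\label{eq:P}
P(\mathbf j)=\beta^{|S|}\big[p_{M_Q}(\mathbf y)+O(\beta^{3/2})\big],\qquad P_{cl}(\mathbf j)=\beta^{|S|}\big[p_{M_n}(\mathbf y)+O(\beta^{3/2})\big].
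\end{equation}
In the second formula we have integrated the classical density over a cube of side $\beta$ by the midpoint rule. Its error inside the bracket is $O(\beta^2)$.

By~\eqref{eq:Delta}, the norm~\eqref{eq:norm} gives $M_Q-M_n=O(\beta^{3/2})$. Only $O(\beta^{-|S|})$ values of $\mathbf j$ have nonzero probability, so~\eqref{eq:TV} follows. In the same way, each moment of $\beta(\hat N_0+\frac12)$ and of $\beta|\alpha_0|^2$ equals the corresponding moment of $p_{M_Q}$ up to $O(\beta^{3/2})$. This proves~\eqref{eq:moments}.

\subsection*{The unshifted norm}

Under the assumptions of Theorem~\ref{thm2}, $m=N/T$ in both models, and
\begin{equation}\label{eq:mismatch}
M_Q-M_n=2\sqrt\beta\,\big(C_*^{-1/2}-C^{-1/2}\big)+O(\beta).
\end{equation}
We expand~\eqref{eq:P} around $M=m$ and replace the sum over $j$ by an integral. This gives~\eqref{eq:sharp} with
\begin{equation}
\Theta=\int_0^m\big|\partial_Mp_M(y)\big|_{M=m}\,\mathrm dy .
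\end{equation}

To prove $\Theta>0$, let $\Phi(y,t)=F_{\{0\}}(y+t,y)$. This is the limit of $Z_{n,\{0\}}$ when the excited modes carry the norm $t$. It is smooth and vanishes for $t<0$, so it vanishes to infinite order at $t=0$. For $m/4\le y\le4m$ and small $t>0$, Eqs.~\eqref{eq:ideal} and~\eqref{eq:Jensen} give
\begin{equation}\label{eq:logPhi}
-B/t\le\log\Phi\le B .
\end{equation}

At finite $n$, we may take $\phi_0=r=\sqrt y$ real. Then $Z_{n,\{0\}}$ is the integral of $e^{-W}$ against a positive measure that does not depend on $r$ at fixed $t$. By momentum conservation, the part of $W$ that is nonlinear in $r$ is $u(0)r^4/2$ plus $r^2$ times a quadratic form bounded by $Bt$. Thus $\partial_r^2W\le B$, and $\log Z_{n,\{0\}}+Br^2$ is convex in $r$. The same holds for the limit $\log\Phi+Br^2$. Convexity and~\eqref{eq:logPhi} imply $|\partial_y\log\Phi|\le B/t$ for $m/2\le y\le m$.

Suppose that $\Theta=0$. Then $\partial_t\log\Phi$ is constant on the line $y+t=m$, and hence
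\[
\Big|\frac{\mathrm d}{\mathrm dt}\log\Phi(m-t,t)\Big|\le\frac Bt .
\]
Integration gives $\Phi(m-t,t)\gtrsim t^B$. This contradicts vanishing to infinite order and completes the proof of Theorem~\ref{thm2}.

\subsection*{Sharpness of the exponent}

Take $g=0$, $S=\{0\}$, fixed $N/T$ and $n/\sqrt T\to\infty$. Only $p=0$ contributes. Carried one order further, the bracket in~\eqref{eq:free} is $1-\frac12\lambda_Xz^2+O(\eta^4|z|^4)$, where
\[
\lambda_Q=\beta^2\sum_kh'(\beta k^2),\qquad\lambda_n=\sum_{|k|>n}k^{-4}.
\]
Since $h'>0$, the number $\lambda_Q$ is of exact order $\beta^{3/2}$. With the norm~\eqref{eq:norm}, both $\lambda_n$ and $M_Q-M_n$ are $o(\beta^{3/2})$. Therefore
\[
P(j)-P_{cl}(j)=-\frac{\beta\lambda_Q}{2F^0_\emptyset}\big(\partial_M^2F^0_{\{0\}}-p_M\,\partial_M^2F^0_\emptyset\big)+o(\beta^{5/2}).
\]
The expression in parentheses does not vanish identically, because by~\eqref{eq:ideal} the ratio $\partial_M^2F^0_{\{0\}}/F^0_{\{0\}}$ diverges as $y\to M$. The sum in~\eqref{eq:TV} is thus of exact order $N^{-3/2}$.

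\section{Correlation function and local fluctuations}\label{appE}

Let $W_1$ be an observable of the same form as $W$, and let $E[W_1]$ be its constant~\eqref{eq:E}. Apply the Proposition with $S=\emptyset$ to $W+\mu W_1$, for complex $|\mu|\le1$. Cauchy's estimate allows us to differentiate the error term at $\mu=0$. Since $E$ is linear,
\begin{equation}\label{eq:obs}
\langle W_1\rangle_X=\mathcal L_{M_X}[W_1]+E_X[W_1]+O(\eta_X^3),\qquad\mathcal L_M[W_1]=-\partial_\mu\log F_\emptyset(M)\big|_{\mu=0}.
\end{equation}
The function $\mathcal L_M[W_1]$ is common to both models. It is Lipschitz in $M$, uniformly for $W_1$ in the class considered.

\subsection*{Correlation function}

For $W_1=\sum_kf(k)\bar\phi_k\phi_k$ we have $E[W_1]=\sum_kf(k)d(k)$. We subtract the two versions of~\eqref{eq:obs} and take the supremum over $\|f\|_\infty\le1$. With $\alpha_k=0$ for $|k|>n$, this gives
\begin{equation}\label{eq:l1}
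\sum_k\Big|\beta\langle\hat N_k\rangle-d_Q(k)-\beta\langle|\alpha_k|^2\rangle+d_n(k)\Big|\lesssim|M_Q-M_n|+\beta^{3/2}.
\end{equation}
For the norm~\eqref{eq:norm}, this is~\eqref{eq:occ}.

For $N'=N$ and $C=C_*$, the right side of~\eqref{eq:l1} is $O(\beta)$ by~\eqref{eq:mismatch}. Both sequences $d(k)$ have total variation $O(\beta)$. Summation by parts gives $|\sum_kd(k)e^{2\pi ikx}|\lesssim\beta/|\sin\pi x|$, and~\eqref{eq:g1plain} follows.

\subsection*{Local fluctuations}

Let $\ell=|I|$, and take $W_1$ with $f=0$, $a=0$ and $v(k)=|\int_Ie^{2\pi ikx}\mathrm dx|^2$. Then $(1+k^2)v(k)\le1$, $v(0)=\ell^2$ and $\sum_kv(k)=\ell$. Rotational invariance gives
\begin{equation}
\beta^2\Var\hat N_I=2\langle W_1\rangle_Q+\beta\ell m_Q-\ell^2m_Q^2,\qquad\beta^2\Var\int_I|\psi|^2\mathrm dx=2\langle W_1\rangle_n-\ell^2m_n^2 .
\end{equation}
The term $\beta\ell m_Q$ is the shot noise. Here $\Sigma_0=-\ell^2\Delta+\ell\,d(0)$, so~\eqref{eq:dbounds}, \eqref{eq:Sigma} and~\eqref{eq:E} yield
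\begin{equation}
2E[W_1]=\ell^2(m^2-M^2)+2\ell\,d(0)M+O(\eta^3).
\end{equation}
We have $d_n(0)=0$ and $2d_Q(0)=-\beta$. In the quantum gas the term $2\ell\,d(0)M$ therefore cancels the shot noise, up to $\beta\ell\Delta_Q=O(\beta^{3/2})$. By~\eqref{eq:obs}, both rescaled variances equal $2\mathcal L_M[W_1]-\ell^2M^2+O(\beta^{3/2})$, each at its own value of $M$. Since $M_Q-M_n=O(\beta^{3/2})$, this proves~\eqref{eq:local} and completes the proof of Theorem~\ref{thm1}.

\end{document}
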